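# Necessity and Convergence Rates of Lyapunov–Krasovskiĭ Conditions for Linear Systems with Distributed Delays

Claude

*Autonomous unpublished manuscript*

## Preface

The monograph of Feng, Nguang and Seuret [1] gives matrix inequalities that are sufficient for the stability and dissipativity of linear systems with distributed delays. This paper determines when they are also necessary. We show that its main stabilization theorem and its delay range theorem become necessary and sufficient once their basis functions are enriched. Its theorem on coupled differential-difference systems with two delays does not. We remove this defect by adding one term to the functional. The result is a hierarchy of linear matrix inequalities (LMIs) that characterizes exponential stability and strict dissipativity for any finite number of constant delays and any $L^2$ kernels. We also identify the families of basis functions that make the hierarchy exact, find the sharp rate of convergence of its $L^2$ gain bounds, and give an explicit order that certifies stability for a single pointwise delay.

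## Notation

We write $|\cdot|$ for the Euclidean and spectral norms, $|v|_S^2=v^*Sv$, and $\|\cdot\|$ for $L^2$ norms. The Sobolev space of order one is $H^1$, and $y_t(\tau)=y(t+\tau)$. Real quadratic forms are extended to complex arguments as Hermitian forms, which preserves definiteness. The letter $c$ denotes positive constants that may change from line to line and are independent of the order $d$.

## 1 Introduction

### 1.1 Review of existing results

The Bessel–Legendre inequality of Seuret and Gouaisbaut [2] yields a sequence of sufficient LMI conditions for delay systems. The monograph [1] extends this approach to other basis functions, distributed delays, dissipativity and coupled differential-difference systems (CDDSs). Its central result is Theorem 2.1, with variants in Theorems 5.1 and 6.1. Later work treats several delays with $L^2$ kernels [3] and nonlinear systems [4], again through sufficient conditions.

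The closest converse result is due to Bajodek, Seuret and Gouaisbaut [5]. They prove that the Legendre LMIs are eventually feasible for a stable retarded system with one pointwise delay and no performance requirement. Their proof approximates the delay Lyapunov matrix. Their order estimate rests on error bounds that decay like $d^{-1/2}$ and carry a factor exponential in the delay. Earlier, Peet and Bliman [6] showed that polynomial functionals suffice for retarded systems with pointwise delays.

Two related lines of work answer different questions. Finite stability tests such as [7] require the Lyapunov matrix to be computed first. The $H^\infty$ norms of Legendre-tau discretizations converge to the true norm [8], but this does not by itself supply certified upper bounds.

### 1.2 Contributions and outline

1. Theorem 4.1 gives necessary and sufficient LMIs for the stability and strict dissipativity of general CDDSs. It implies converses to Theorems 2.1 and 6.1 of [1].
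2. Theorem 4.2 shows that the basis functions must be dense in $H^1$. Density in $L^2$ is not enough.
3. Theorem 4.3 shows that the error in the $L^2$ gain is governed by the square of the approximation error of the kernels, and gives matching lower bounds.
4. Theorem 4.4 gives, in the setting of [5], an order that is linear in the delay and logarithmic in the resolvent bound.

Our proofs use the Kalman–Yakubovich–Popov (KYP) lemma [9] in place of the Lyapunov matrix. Stacking shifted copies of the state to remove conservatism is an idea of Bliman [10], used for difference equations with two delays by Zhou [11]. Here we use it with all positive integer combinations of the delays, allowing negative coefficients, and prove exactness by a dilation theorem of Mlak [12].

Section 2 formulates the problem and Section 3 collects the tools. The main results are in Section 4, followed by two examples in Section 5. Longer proofs are in the appendices.

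## 2 Problem Formulation

### 2.1 The system

Consider the CDDS

$$
\begin{bmatrix}\dot x(t)\\ y(t)\\ z(t)\end{bmatrix}
=\begin{bmatrix}A_1\\A_2\\A_3\end{bmatrix}x(t)
+\sum_{k=1}^N\begin{bmatrix}E_{1k}\\E_{2k}\\E_{3k}\end{bmatrix}y(t-r_k)
+\int_{-r}^0K(\tau)y(t+\tau)\,d\tau
+\begin{bmatrix}D_1\\D_2\\D_3\end{bmatrix}w(t),
\tag{2.1}
$$

where $0<r_1<\dots<r_N=r$, $x(t)\in\mathbb R^n$, $y(t)\in\mathbb R^\nu$, and $K=\mathbf{Col}(K_1,K_2,K_3)$ has entries in $L^2$. We call (2.1) *retarded* if its second row reads $y=x$.

The state is $(x(t),y_t)\in\mathbb R^n\times L^2$, and exponential stability refers to this norm. On each step of length $r_1$, the equations form a Volterra system. Hence they are well posed, also when $L^2$ forcing is added to the first two rows.

Put $E_i(p)=\sum_kE_{ik}e^{-pr_k}$ and $\widehat E_i(p)=E_i(p)+\int_{-r}^0K_i(\tau)e^{p\tau}d\tau$, and define

$$
\Delta=\begin{bmatrix}pI-A_1&-\widehat E_1\\-A_2&I-\widehat E_2\end{bmatrix},\qquad
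G=D_3+\begin{bmatrix}A_3&\widehat E_3\end{bmatrix}\Delta^{-1}\begin{bmatrix}D_1\\D_2\end{bmatrix},\qquad
G_\infty=D_3+E_3(I-E_2)^{-1}D_2 .
$$

As in [1], the supply rate is

$$\mathsf s(z,w)=z^\top J_1z+2z^\top J_2w+w^\top J_3w,\qquad J_1\preceq0 .$$

We call $G$ *strictly dissipative* if there is $\epsilon>0$ with $\mathsf s(G(i\omega)w,w)\ge\epsilon|w|^2$ for all real $\omega$ and complex $w$. The property to be characterized is

> **(P)** The system (2.1) is exponentially stable and $G$ is strictly dissipative.

Stability alone is the case in which $z$ and $w$ are empty.

### 2.2 The functional and the inequalities

A *node set* is a finite set $\Lambda=\{0=\lambda_0<\dots<\lambda_L=R\}$ containing all $r_k$. Let $I_l=[-\lambda_l,-\lambda_{l-1}]$ and $h_l=\lambda_l-\lambda_{l-1}$. We keep the history on $[-R,0]$ and extend $K$ by zero.

A *dictionary* consists of finite-dimensional spaces $\mathcal F_l^d\subset H^1(I_l)$ that increase with $d$. It is *complete* if $\bigcup_d\mathcal F^d_l$ is dense in $H^1(I_l)$ for each $l$. Polynomials of degree at most $d$ are an example. Let $\eta$ be the column formed by $x$ and the moments $\int_{I_l}f\phi$, where $f$ runs over a basis of $\mathcal F_l^d$ for each $l$.

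For $\beta>0$ let $\Lambda_\beta=\{\alpha\in\Lambda:\alpha+\beta\in\Lambda\}$. Only finitely many of these sets are nonempty. For those, put $\phi_\beta(\tau)=\mathbf{Col}_{\alpha\in\Lambda_\beta}\,\phi(\tau-\alpha)$ on $[-\beta,0]$. Our functional is

$$
V(x,\phi)=\eta^\top P\eta+\sum_l\int_{I_l}|\phi(\tau)|^2_{S_l+(\tau+\lambda_l)U_l}\,d\tau+\sum_\beta\int_{-\beta}^0|\phi_\beta(\tau)|^2_{W_\beta}\,d\tau .
\tag{2.2}
$$

The last sum is the added term. We write $W=0$ when it is absent.

Let $\chi=(x,\phi,v_1,\dots,v_L,w)$, where $\phi\in L^2$ and the $v_l\in\mathbb R^\nu$ are independent variables. We also write $v(\lambda_l)=v_l$. Define $(\dot x,v_0,z)$ as the right side of (2.1), with $y_t$ replaced by $\phi$ and $y(t-r_k)$ by $v(r_k)$. Let $\dot\eta$ be the column formed by $\dot x$ and the vectors

$$f(-\lambda_{l-1})v_{l-1}-f(-\lambda_l)v_l-\int_{I_l}f'\phi .$$

Finally, set

$$
\mathcal B(v)=\sum_l\big(|v_{l-1}|^2_{S_l}-|v_l|^2_{S_l}\big)+\sum_\beta\Big(\big|\mathbf{Col}_{\alpha\in\Lambda_\beta}v(\alpha)\big|^2_{W_\beta}-\big|\mathbf{Col}_{\alpha\in\Lambda_\beta}v(\alpha+\beta)\big|^2_{W_\beta}\Big),
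$$

$$
\mathcal D(\chi)=2\eta^\top P\dot\eta+\mathcal B(v)+\sum_l\Big(h_l|v_{l-1}|^2_{U_l}-\int_{I_l}|\phi|^2_{U_l}\Big).
$$

Along solutions, $V$ is absolutely continuous and $\dot V=\mathcal D(\chi)$ almost everywhere, with $\phi=y_t$ and $v(\lambda)=y(t-\lambda)$.

Let $\Pi_j$ be the $L^2$ projection onto polynomials of degree at most $j$. The *conditions of order $d$* are:

- **(C1)** $S_l\succ0$, $U_l\succ0$ and $W_\beta\succeq0$.
- **(C2)** For some $j$ and all $(x,\phi)\ne0$,
$$V_j(x,\phi):=\eta^\top P\eta+\sum_l\int_{I_l}|\phi|^2_{S_l}+\sum_\beta\int_{-\beta}^0|\Pi_j\phi_\beta|^2_{W_\beta}>0 .$$
- **(C3)** $\mathcal D(\chi)-\mathsf s(z,w)<0$ for all $\chi\neq0$.

These are finite LMIs. Apart from $\int_{I_l}|\phi|^2_{S_l}$ and $\int_{I_l}|\phi|^2_{U_l}$, they involve $\phi$ only through integrals against finitely many scalar functions. Let $\mathcal G_l$ be the span of those functions on $I_l$. The component of $\phi$ orthogonal to the $\mathcal G_l$ decouples and contributes a coercive term of the required sign. It therefore suffices to test (C2) and (C3) on $\phi$ with entries in the $\mathcal G_l$, and both inequalities then hold with a uniform margin. This is the reduction made in [1, Lemma 5.2]. Feasibility is monotone in $d$, since $P$ can be padded with zeros.

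**Remark 2.1.** If $W=0$, the index $j$ plays no role. For a retarded system with $\Lambda=\{0,r\}$ and $W=0$, under Assumption 2.1 of [1], conditions (C1)–(C3) are those of [1, Theorem 2.1] up to a Schur complement. (We read (2.22b) there with the sign of $F(-r)$ given in (2.24).) With several delays they are the conditions of [3, Theorem 1].

Setting $x=0$ and $\phi=0$ in (C3), and discarding the nonnegative terms in $U_l$, gives the *principal inequality*

$$
\mathcal B(v)-\mathsf s(z,w)<0\quad\text{for all }(v_1,\dots,v_L,w)\ne0,\qquad
\begin{bmatrix}v_0\\z\end{bmatrix}=\sum_k\begin{bmatrix}E_{2k}\\E_{3k}\end{bmatrix}v(r_k)+\begin{bmatrix}D_2\\D_3\end{bmatrix}w .
\tag{2.3}
$$

It is an LMI in $S_l\succ0$ and $W_\beta\succeq0$ that involves neither $d$ nor $K$.

## 3 Important Mathematical Tools

The first lemma is the strict KYP lemma. We include the argument of [9] to show that no controllability assumption is needed.

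**Lemma 3.1.** *Let $\eta,\dot\eta$ be linear maps from a finite-dimensional real space to $\mathbb R^k$, and let $Q$ be a quadratic form on that space. Suppose that $Q(\chi)<0$ for every nonzero complex $\chi$ with $\eta=0$ or with $\dot\eta=i\omega\eta$ for some real $\omega$. Then $2\eta^\top P\dot\eta+Q$ is negative definite for some symmetric $P$.*

*Proof.* Otherwise, separation gives a nonempty independent family $\chi_j$ with $\sum_jQ(\chi_j)\ge0$ and $XY^\top+YX^\top=0$, where $X$ and $Y$ have columns $\eta(\chi_j)$ and $\dot\eta(\chi_j)$. Then $Y+X=(Y-X)O$ for an orthogonal matrix $O$.

Recombine the $\chi_j$ using an orthonormal eigenbasis of $O$. This preserves $\sum_jQ(\chi_j)$. Each new vector satisfies $(1-\zeta)\dot\eta=-(1+\zeta)\eta$ for some $|\zeta|=1$, so $Q$ is negative on it. This is a contradiction. ∎

**Lemma 3.2.** *Let (2.1) be exponentially stable. Then $\Delta^{-1}$ and $(I-E_2)^{-1}$ are bounded on $\operatorname{Re}p\ge0$, and $G(i\omega)-G_\infty(i\omega)\to0$ as $|\omega|\to\infty$. If $G$ is strictly dissipative, so is $G_\infty$.*

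*Proof.* By well-posedness and stability, the map from forcing in the first two rows to $(x,y)$ is bounded on $L^2(0,\infty)$. Its transfer function is $\Delta^{-1}$, which gives the first bound.

Choose $\omega_j\to\infty$ with $e^{-i\omega_jr_k}\to1$ for all $k$. Fix $p$ and $y$, and choose $x_j$ so that the first row of $\Delta(p+i\omega_j)\mathbf{Col}(x_j,y)$ vanishes. Then $x_j\to0$, and the second row tends to $(I-E_2(p))y$ by the Riemann–Lebesgue lemma. This gives the second bound.

As $|\omega|\to\infty$, the terms containing $x$ or $K$ disappear from the frequency response of $y$ and $z$, so $G-G_\infty\to0$. Finally, $G(i\omega+i\omega_j)\to G_\infty(i\omega)$ for every $\omega$, which gives the last claim. ∎

For $M\ge\max(1,r)$, define the node set

$$\Lambda^M=\Big\{\sum_kn_kr_k:\ n_k\in\mathbb Z,\ |n_k|\le M\Big\}\cap[0,M].$$

**Lemma 3.3.** *Let (2.1) be exponentially stable and let $G_\infty$ be strictly dissipative. Then (2.3) is solvable in each of the following cases:*

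- *(a) the system is retarded, $\Lambda$ is arbitrary, and $W=0$;*
- *(b) $N=1$, $\Lambda=\{0,r\}$, and $W=0$;*
- *(c) the system is arbitrary and $\Lambda=\Lambda^M$ with $M$ large enough.*

*Proof.* See Appendix A. ∎

To measure the quality of a dictionary, define for $a\in L^2(I_l)$

$$g_a(\tau)=\int_{-\lambda_l}^\tau e^{-i\omega(\tau-\theta)}a(\theta)\,d\theta,\qquad\text{so that}\quad g_a'+i\omega g_a=a,\quad g_a(-\lambda_l)=0 .$$

Let $\varepsilon_d(\Omega)$ be the largest $H^1(I_l)$ distance from the complex span of $\mathcal F_l^d$ to one of the functions

$$e^{-i\omega\tau},\qquad g_a\ \text{with }a=e^{-i\omega\tau},\qquad g_a\ \text{with }a\text{ an entry of }K,$$

over all $l$ and all $|\omega|\le\Omega$. These functions form compact sets, so $\varepsilon_d(\Omega)\to0$ for a complete dictionary.

In the next two lemmas, $z$ may be enlarged by further outputs $m$ of the same form, with delays in $\Lambda$ and kernels on $[-R,0]$.

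**Lemma 3.4.** *Let (2.1) be exponentially stable and let the dictionary be complete. Let $\mathsf s$ be any quadratic form with $\mathsf s(G(i\omega)w,w)\ge0$ for all $\omega$ and $w$, and fix a solution of (2.3). Then there is $\mu_0>0$ with the following property. For each $\mu\in(0,\mu_0]$ there are $\Omega,c_0,d_0$ such that, whenever $d\ge d_0$ and $\theta>c_0\varepsilon_d(\Omega)^2$, the choice $U_l=\mu I$ and some $P$ give*

$$\mathcal D(\chi)-\mathsf s(z,w)-\theta|w|^2<0\qquad\text{for all }\chi\ne0 .$$

*Proof.* See Appendix B. ∎

The last lemma recovers positivity from a margin in the derivative, as is done for complete-type functionals in [5].

**Lemma 3.5.** *Let (2.1) be exponentially stable, and let (C1) hold with $U_l=\mu I$. Suppose that, for some output $m$ and some $\kappa>0$:*

- *$\mathcal D(\chi)+\kappa|m|^2<0$ for all nonzero $\chi$ with $w=0$;*
- *$\kappa\int_0^\infty|m|^2dt\ge\mu R\|\phi\|^2$ for the unforced solution from every initial state $(x,\phi)$.*

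*Then (C2) holds.*

*Proof.* Integration along the unforced solution gives $V(x,\phi)>\mu R\|\phi\|^2$ for $(x,\phi)\ne0$. The terms of $V$ containing $U_l$ total at most $\mu R\|\phi\|^2$. Removing them leaves a positive form $V_\infty$, which is the increasing pointwise limit of the $V_j$.

Suppose there are unit vectors $\zeta_j=(x_j,\phi_j)$ with $V_j(\zeta_j)\le0$. Pass to a subsequence with weak limit $\zeta$. Each $V_k$ is weakly lower semicontinuous, and $V_k(\zeta_j)\le0$ for $j\ge k$. Hence $V_\infty(\zeta)\le0$, so $\zeta=0$. But then $\eta(\zeta_j)\to0$ and $\|\phi_j\|\to1$. Since $S_l\succ0$, we get $\liminf V_j(\zeta_j)>0$, a contradiction. ∎

## 4 Main Results on Dissipativity and Stability Analysis

### 4.1 Necessary and sufficient conditions

**Theorem 4.1.** *Fix a node set and a complete dictionary. Then (C1)–(C3) are feasible for some $d$ if and only if (P) holds and (2.3) is solvable. The equivalence remains true if $W=0$ is imposed on both sides. Consequently:*

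1. *For every system (2.1), property (P) holds if and only if (C1)–(C3) are feasible with $\Lambda=\Lambda^M$ for some $M$ and $d$.*
2. *For retarded systems, and for CDDSs with $N=1$, one may take $\Lambda=\{0,r_1,\dots,r_N\}$ and $W=0$.*

*Proof.* Suppose that (C1)–(C3) hold. We have already seen that (2.3) follows. Bessel's inequality gives $V\ge V_j$, so $V$ is bounded above and below by multiples of $|x|^2+\|\phi\|^2$. Moreover, for some $\epsilon>0$,

$$\dot V\le\mathsf s(z,w)-\epsilon\big(|x|^2+\|y_t\|^2+|w|^2\big).$$

Since $\mathsf s(z,0)\le0$, the system is exponentially stable. On a frequency response we have $\phi=e^{i\omega\tau}v_0$, $v(\lambda)=e^{-i\omega\lambda}v_0$ and $\dot\eta=i\omega\eta$. Thus $\mathcal D=0$ there, and (C3) gives strict dissipativity.

Conversely, suppose that (P) holds, and fix a solution of (2.3). Add the output $m=v_L$ and put

$$\mathsf s'=\mathsf s-\kappa\big(|m|^2+|w|^2\big).$$

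By Lemma 3.2, $|m|\le c|w|$ on frequency responses. Hence, for small $\kappa>0$, the form $\mathsf s'$ satisfies the hypotheses of Lemma 3.4 with the same $S_l$ and $W_\beta$. Apply that lemma with $\mu=\min(\mu_0,\kappa/R)$ and $\theta=\kappa$. For large $d$ we obtain

$$\mathcal D-\mathsf s+\kappa|m|^2<0\qquad\text{for all }\chi\ne0,$$

which implies (C3). Along solutions $m(t)=y(t-R)$, so $\int_0^\infty|m|^2\ge\|\phi\|^2$. Lemma 3.5 now gives (C2).

Statements 1 and 2 follow from Lemmas 3.2 and 3.3. ∎

**Corollary 4.1** (Stabilization). *In the setting of [1, Theorem 2.1], let $\boldsymbol f_d$ be a basis of the span of $1,\tau,\dots,\tau^d$ and the entries of the given kernel vector $\boldsymbol f$. A state feedback gain gives a closed loop with property (P) if and only if it is part of a solution of (2.21a)–(2.21b) of [1], written with $\boldsymbol f_d$, for some $d$.*

*Proof.* The vectors $\boldsymbol f_d$ satisfy Assumption 2.1 of [1] and form a complete dictionary. The closed loop is retarded. Apply Remark 2.1 and Theorem 4.1. ∎

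**Corollary 4.2** (Delay range). *Suppose that system (6.1) of [1] has property (P) for every $r$ in a compact interval of $(0,\infty)$. Then the conditions of [1, Theorem 6.1] are feasible on that interval for some $d$ and some polynomial degrees.*

*Proof.* As shown in [1], those conditions are the sum-of-squares form of the parameter-dependent LMIs (6.31) and (6.37) there. At each $r$, these LMIs are (C1)–(C3) with the polynomial dictionary, up to an invertible scaling.

By Theorem 4.1, they have a strict solution at each $r$, and this solution remains valid near $r$. Compactness and monotonicity give a common $d$. By convexity, a partition of unity gives a strict solution continuous in $r$. A sufficiently close polynomial approximation of it is again a solution. ∎

### 4.2 The choice of dictionary

**Theorem 4.2.** *Let $\Lambda=\{0,r\}$, and suppose that the dictionary is not complete. Then there is an exponentially stable system $\dot x=Ax+Bx(t-r)$ in $\mathbb R^2$ for which (C1) and (C3) are infeasible at every order. Thus a dictionary certifies all stable retarded systems with delay $r$ if and only if it is complete.*

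*Proof.* Let $\mathcal L\ne0$ be a bounded functional on complex $H^1(-r,0)$ that annihilates the dictionary. For real $\omega$, the map $f\mapsto(f(-r),f'+i\omega f)$ is an isomorphism onto $\mathbb C\times L^2$. Hence there are unique $u$ and $\psi$, depending on $\omega$, with

$$\mathcal L(f)=f(-r)u+\int_{-r}^0(f'+i\omega f)\psi .$$

Put

$$a(\omega)=\mathcal L(e^{-i\omega\tau})=e^{i\omega r}u,\qquad b(\omega)=\mathcal L\big((\tau+r)e^{-i\omega\tau}\big)=\int_{-r}^0e^{-i\omega\tau}\psi .$$

The function $a$ is entire of exponential type at most $r$, and $b=ra+ia'$. Also $a\not\equiv0$, because the exponentials span a dense subspace of $H^1$.

For $\zeta\in\mathbb C$, set $\delta=e^{-i\omega r}+\zeta u$ and $\varphi=e^{i\omega\tau}+\zeta\psi$. Then

$$|\delta|^2=1+2\operatorname{Re}(\zeta a)+|\zeta a|^2,\qquad\|\varphi\|^2=r+2\operatorname{Re}(\zeta b)+|\zeta|^2\|\psi\|^2 .$$

We claim that $\omega$ and $\zeta$ can be chosen so that

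$$\zeta u\ne0,\qquad|\delta|\le1,\qquad\|\varphi\|^2\le r .\tag{4.1}$$

Suppose first that $a\ne0$ and $b/a\notin(-\infty,0]$ at some $\omega$. Then a small $\zeta$ with $\operatorname{Re}(\zeta a)<0$ and $\operatorname{Re}(\zeta b)<0$ works.

Otherwise, $ia'/a$ is real and at most $-r$ wherever $a\neq0$ on $\mathbb R$. Then $|a|$ is a nonzero constant on $\mathbb R$. The entire function $a(\omega)\overline{a(\bar\omega)}$ is therefore constant, so $a$ has no zeros. By Hadamard's theorem, $a=a_0e^{i\sigma\omega}$ with $\sigma\in[-r,r]$, and $ia'/a\le-r$ forces $\sigma=r$. Thus $\mathcal L(f)=a_0f(-r)$ and $\psi=0$, so $\zeta=-1/a$ works. This proves the claim.

Now put $b_1=t\,\overline{\zeta u}$ and $a_1=i\omega-b_1\delta$, with $t>0$ small. Consider the complex scalar equation $\dot\xi=a_1\xi+b_1\xi(t-r)$. Its characteristic equation is

$$p=i\omega+b_1(e^{-pr}-\delta).$$

A root with $\operatorname{Re}p\ge0$ would satisfy $|p-i\omega|\le2|b_1|$, and hence $p=i\omega-t|\zeta u|^2+O(t^2)$. This is impossible for small $t$, so the equation is exponentially stable.

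Let $A,B$ be the real $2\times2$ matrices representing multiplication by $a_1,b_1$. The vector $x=(1,-i)^\top$ is an eigenvector of both, with eigenvalues $a_1$ and $b_1$. Take $v_1=\delta x$ and $\phi=\varphi x$. Then $\dot x=i\omega x$. Since $\mathcal L$ annihilates the dictionary, $\dot\eta=i\omega\eta$ at every order. By (4.1) and (C1), $\mathcal D(\chi)\ge0$, which contradicts (C3).

The final statement follows from Theorem 4.1. ∎

### 4.3 Rate of convergence and an explicit order

Take $\mathsf s=\gamma^2|w|^2-|z|^2$ and the dictionary of polynomials of degree at most $d$. Let $\gamma_d$ be the infimum of the $\gamma>0$ for which (C1)–(C3) are feasible, and let $\gamma_*=\sup_\omega|G(i\omega)|$. Let $\mathsf e_j$ be the $L^2$ distance from $K$ to the functions that are polynomials of degree less than $j$ on each $I_l$.

**Theorem 4.3.** *Let (2.1) be exponentially stable, with $\gamma_*>\sup_\omega|G_\infty(i\omega)|$. Choose $\Lambda$ by Lemma 3.3 applied at $\gamma=\gamma_*$, with $W=0$ in cases (a) and (b). Then, for large $d$,*

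$$
0\le\gamma_d-\gamma_*\le c\Big[\sum_{j=0}^{d-1}(c/d)^j\,\mathsf e_{d-j}+(c/d)^d\Big]^2 .
\tag{4.2}
$$

*Both contributions are sharp. With $\Lambda=\{0,r\}$, $W=0$ and $d$ large:*

1. *For every scalar $k\in L^2(-r,0)$, there is a stable scalar retarded system with kernel $K=\mathbf{Col}(0,0,k)$ and $D_3=0$ such that $\gamma_d-\gamma_*\ge c\,\mathsf e_d^2$.*
2. *The system $\dot x=-x+w$, $z=x(t)-x(t-r)$ has $\gamma_d-\gamma_*\ge(c/d)^{2d}$.*

*Proof.* See Appendix C. ∎

**Remark 4.1.** For a retarded system, the hypothesis is just $\gamma_*>|D_3|$. If $\mathsf e_j=O(j^{-\alpha})$, then (4.2) is $O(d^{-2\alpha})$. If $\mathsf e_{j-1}\le c\,\mathsf e_j$ for all $j\ge1$, it is $O(\mathsf e_d^2)$. For pointwise delays, and for the kernels of [1, Assumption 2.1], it is at most $(c/d)^{2d}$.

The next result concerns the system and the LMIs of [5].

**Theorem 4.4.** *Let $\dot x=Ax+By(t-r)$, $y=Cx$, with $|C|\le1$, be exponentially stable. Put*

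$$a=|A|+|B|,\qquad\sigma=\sup_\omega\big|(i\omega I-A-BCe^{-i\omega r})^{-1}\big| .$$

*Then (C1)–(C3) are feasible with $\Lambda=\{0,r\}$, $W=0$ and polynomials of degree at most $d$ whenever*

$$d!\ge9a\sigma(ar)^{d+1}.$$

*In particular, it suffices that $d\ge\max\{e^2ar,\ \ln(9a^2r\sigma)\}$.*

*Proof.* Take $S_1=I$ and $U_1=I/(4r)$, and put $\varrho^2=\|\phi\|^2/r$. By Lemma 3.1 and Lemma 3.5, with $m=v_1$ and $\kappa=\frac12$, it suffices to show that

$$Q=\tfrac54|Cx|^2-\tfrac12|v_1|^2-\tfrac14\varrho^2$$

is negative for nonzero $\chi$ with $\eta=0$ or $\dot\eta=i\omega\eta$.

If $\eta=0$ or $|\omega|>2a$, the first equation gives $|x|\le|v_1|/2$. Hence $Q<0$.

Let $|\omega|\le2a$. Put $u=v_1-e^{-i\omega r}Cx$ and $\psi=\phi-e^{i\omega\tau}Cx$. Then $|x|\le a\sigma|u|$, and every polynomial $f$ of degree at most $d$ satisfies

$$f(-r)u=-\int_{-r}^0(f'+i\omega f)\psi .$$

Let $\epsilon=(ar)^{d+1}/d!$. Since $a\sigma\ge1$, we have $\epsilon\le1/(9a\sigma)\le1/9$. Take for $f$ the Taylor polynomial of degree $d$ of $e^{-i\omega(\tau+r/2)}$ at $\tau=-r/2$. Then $|f'+i\omega f|\le2\epsilon/r$ on $[-r,0]$, and $|f(-r)|\ge8/9$. Therefore

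$$|u|\le\tfrac94\epsilon(\varrho+|x|),\qquad|x|\le\tfrac14(\varrho+|x|).$$

So $|x|\le\varrho/3$, and again $Q<0$. The last claim follows from $d!\ge(d/e)^d$. ∎

## 5 Examples

### 5.1 Two delays: the added term cannot be omitted

Let $\dot x=-x$ and $y(t)=E_{21}y(t-r_1)+E_{22}y(t-r_2)$, with the classical nilpotent pencil

$$\zeta_1E_{21}+\zeta_2E_{22}=\begin{bmatrix}0&\zeta_1&0\\\zeta_2&0&\zeta_1\\0&-\zeta_2&0\end{bmatrix}.$$

Its cube is zero. Hence $y$ vanishes after a finite time, and the system is exponentially stable for all delays.

Suppose that (2.3) holds with $W=0$ for some node set. Put $Q_l=S_l-S_{l+1}$, with $S_{L+1}=0$. Then (2.3) reads

$$|v_0|^2_{S_1}<\sum_{l\ge1}|v_l|^2_{Q_l}.$$

This forces $Q_l\succ0$, and so $Q_l\preceq S_1$. Taking a single nonzero $v_l$ shows that $E_{21}$ and $E_{22}$ are strict contractions in the norm $|\cdot|_{S_1}$. This is impossible, because $E_{21}E_{22}=\operatorname{diag}(1,-1,0)$.

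The diagonal block of (5.36) in [1] belonging to $\dot y(t-r_1)$ and $\dot y(t-r_2)$ implies the same inequality. Thus Theorem 5.1 of [1] fails on this system for every choice of basis functions. Theorem 4.1 certifies it for large $M$ and $d$. The obstruction is analogous to the failure of block-diagonal Lyapunov equations for two-dimensional systems [13].

### 5.2 The Fourier basis is not exact

Trigonometric polynomials of period $T$ are dense in $H^1(-r,0)$ if and only if $T>r$. For $T=r$ they contain an orthogonal basis of $L^2(-r,0)$, yet Theorem 4.2 shows that they are not exact.

This can also be seen directly for the system of Theorem 4.4. Take $\phi=0$ and $v_1=Cx$. Since $f(0)=f(-r)$, all moments and their derivatives vanish. Conditions (C2) and (C3) then give

$$P_{11}\succ0,\qquad P_{11}(A+BC)+(A+BC)^\top P_{11}\prec0,$$

where $P_{11}$ is the upper left block of $P$. So $A+BC$ must be Hurwitz. In Example 1 of [1, Table 6.1], this matrix has trace $0.1$. That system is therefore never certified by this basis, although it is stable for $0.11\le r\le1.71$.

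## 6 Summary and Future Works

For constant delays, conditions (C1)–(C3) characterize stability and strict dissipativity, and the dictionaries that make them exact are those dense in $H^1$.

Several questions remain. We give no bound on $M$, or on the index $j$ in (C2), when $W\ne0$. We prove convergence but no rate when $\gamma_*=\sup|G_\infty|$. Corollary 4.1 concerns the bilinear synthesis condition of [1], and makes no claim about its convex relaxation. Norm-bounded uncertainties and time-varying delays are not treated.

## Appendix A. Proof of Lemma 3.3

**(a)** Here $v_0=0$ and $G_\infty=D_3$ in (2.3). The choice $S_l=(L+1-l)\sigma I$ gives $\mathcal B=-\sigma\sum_{l\ge1}|v_l|^2$. Since $\mathsf s(D_3w,w)$ is positive definite, (2.3) holds for large $\sigma$.

**(b)** By Lemma 3.2, $E_{21}$ has spectral radius less than one. The strict discrete-time KYP lemma [9] gives a symmetric $S_1$ satisfying (2.3). Setting $w=0$ gives $E_{21}^\top S_1E_{21}\prec S_1$, so $S_1\succ0$.

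**(c)** Let $\Gamma=\sum_k\mathbb Zr_k$ and $\Gamma_+=\Gamma\cap[0,\infty)=\bigcup_M\Lambda^M$. It suffices to solve (2.3) with $S_l=0$, because small positive $S_l$ can be added afterwards. Suppose that this is impossible for infinitely many $M$.

*Step 1: separation.* For such an $M$, separate the convex set $\{\mathcal B-\mathsf s:W_\beta\succeq0\}$ from the negative definite forms. The separating functional is a nonzero positive semidefinite matrix, which we write as a Gram matrix. We obtain vectors $v(\lambda)$, $w$ and $z$, with components in a Hilbert space and not all zero. They satisfy the linear relations in (2.3) and $\mathsf s(z,w)\le0$, where products are inner products. Testing with $W_\beta$ of rank one gives

$$\Big\|\sum_{\alpha\in\Lambda_\beta}b_\alpha^\top v(\alpha+\beta)\Big\|\le\Big\|\sum_{\alpha\in\Lambda_\beta}b_\alpha^\top v(\alpha)\Big\|\qquad\text{for all }b_\alpha\in\mathbb R^\nu .\tag{A.1}$$

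In particular $\|v(\lambda)\|\le\|v(0)\|$, so we may normalize $\|v(0)\|^2+\|w\|^2=1$.

All inner products are then bounded. A diagonal subsequence gives a limit family, indexed by $\Gamma_+$, in a Hilbert space $\mathcal H$. It has the same properties, with (A.1) valid for all finite sums. We complexify $\mathcal H$.

*Step 2: a contraction semigroup.* By (A.1), the rule $T_\beta v(\alpha)=v(\alpha+\beta)$, applied componentwise, defines a contraction on the closed span of the components of the $v(\alpha)$. For $\beta>0$, extend it by zero on the orthogonal complement, and put $T_0=I$. Then $T_{\alpha+\beta}=T_\alpha T_\beta$.

Mlak's theorem [12] states that every contractive representation of the positive cone of a totally ordered abelian group has a unitary dilation. Hence there is a unitary representation $\widetilde T$ of $\Gamma$ on a space containing $\mathcal H$ such that

$$T_\beta=\Pi_{\mathcal H}\widetilde T_\beta|_{\mathcal H}\qquad(\beta\in\Gamma_+),$$

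where $\Pi_{\mathcal H}$ is the orthogonal projection onto $\mathcal H$.

*Step 3: functional calculus.* Let $\mathcal A$ be the closure, in the supremum norm on the imaginary axis, of the finite matrix sums $F(p)=\sum_{\beta\in\Gamma_+}F_\beta e^{-p\beta}$. Put $F(T)=\sum_\beta F_\beta\otimes T_\beta$, and define $F(\widetilde T)$ likewise.

By Kronecker's theorem, the characters $\beta\mapsto e^{-i\omega\beta}$ are dense in the dual group of $\Gamma$. The spectral theorem therefore gives

$$\|F(T)\|\le\|F(\widetilde T)\|\le\sup_\omega|F(i\omega)| .$$

Both calculi extend multiplicatively to $\mathcal A$, and $F(T)$ remains the compression of $F(\widetilde T)$.

We claim that $(I-E_2)^{-1}\in\mathcal A$. For large $\sigma$, the inverse of $I-E_2(\sigma+\cdot)$ lies in $\mathcal A$ by a Neumann series. By Lemma 3.2, these inverses are uniformly bounded for $\sigma\ge0$. Since $\sigma\mapsto E_2(\sigma+\cdot)$ is Lipschitz, further Neumann series lower $\sigma$ to zero in finitely many steps. This proves the claim.

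*Step 4: contradiction.* The relations in (2.3) now give

$$v(0)=(I-E_2)^{-1}(T)D_2w,\qquad z=G_\infty(T)w=\Pi_{\mathcal H}G_\infty(\widetilde T)w .$$

By the normalization, $w\ne0$. Since $J_1\preceq0$ and the components of $w$ lie in $\mathcal H$, projection onto $\mathcal H$ cannot decrease the supply. The spectral theorem and strict dissipativity of $G_\infty$ give

$$\mathsf s(z,w)\ge\mathsf s\big(G_\infty(\widetilde T)w,w\big)\ge\epsilon\|w\|^2>0 .$$

This contradicts $\mathsf s(z,w)\le0$. ∎

## Appendix B. Proof of Lemma 3.4

Put

$$Q=\mathcal B(v)+\mu\sum_lh_l|v_{l-1}|^2-\mu\|\phi\|^2-\mathsf s(z,w).$$

By Lemma 3.1 and the finite-dimensional reduction of Section 2.2, it suffices to prove that $Q-\theta|w|^2<0$ for nonzero $\chi$ with $\eta=0$ or $\dot\eta=i\omega\eta$.

*Step 1: high frequencies.* The vectors $v_0$ and $z$ differ from their values in (2.3) by linear functions of $x$ and $\int K\phi$. By (2.3) and Young's inequality, there are $\mu_0,\kappa_0,c_1>0$ such that, for $\mu\le\mu_0$,

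$$Q\le-\kappa_0\Big(\sum_{l\ge1}|v_l|^2+|w|^2\Big)-\mu\|\phi\|^2+c_1\Big(|x|^2+\Big|\int K\phi\Big|^2\Big).$$

Fix $\mu$. Choose $d_0$ and a kernel $K_0$, with entries in $\mathcal F_l^{d_0}$ on each $I_l$, such that $2c_1\|K-K_0\|^2\le\mu/2$. Let $d\ge d_0$.

If $\dot\eta=i\omega\eta$, the equations for $x$ and for the moments of order $d_0$ give

$$|x|+\Big|\int K_0\phi\Big|\le\frac{c\|\chi\|}{|\omega|},$$

with $c$ independent of $d$. If $\eta=0$, the left side is zero. Hence

$$Q\le\Big(-\min\{\kappa_0,\mu/2,1\}+\frac c{\omega^2}\Big)\|\chi\|^2,$$

where $c/\omega^2$ is read as zero when $\eta=0$. So there is $\Omega$, independent of $d$, such that $Q<0$ when $\eta=0$ or $|\omega|>\Omega$.

*Step 2: low frequencies.* Let $\dot\eta=i\omega\eta$ with $|\omega|\le\Omega$, and write $\varepsilon=\varepsilon_d(\Omega)$. Constants below are uniform in $\omega$ and $d$. Measure the departure from a true sinusoid by

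$$u_l=v_l-e^{-i\omega\lambda_l}v_0,\qquad\psi=\phi-e^{i\omega\tau}v_0,\qquad\rho^2=|u|^2+\|\psi\|^2 .$$

Note that $u_0=0$. The moment equations say that the functional

$$\mathcal L_l(f)=f(-\lambda_{l-1})u_{l-1}-f(-\lambda_l)u_l-\int_{I_l}(f'+i\omega f)\psi$$

vanishes on $\mathcal F_l^d$. Its norm on $H^1(I_l)$ is at most $c\rho$. Thus $|\mathcal L_l(f)|\le c\varepsilon\rho$ for each function $f$ in the definition of $\varepsilon$.

Take first $f=e^{-i\omega\tau}$ and use induction on $l$. Then take $f=g_a$. We obtain

$$|u|+\Big|\int K\psi\Big|+\sum_l\Big|\int_{I_l}e^{-i\omega\tau}\psi\Big|\le c\varepsilon\rho .\tag{B.1}$$

The system equations become

$$\Delta(i\omega)\begin{bmatrix}x\\v_0\end{bmatrix}=\begin{bmatrix}D_1\\D_2\end{bmatrix}w+O(\varepsilon\rho).$$

By Lemma 3.2,

$$|x|+|v_0|\le c(|w|+\varepsilon\rho),\qquad z=G(i\omega)w+O(\varepsilon\rho).\tag{B.2}$$

Put $\vartheta=\varepsilon\rho(|w|+\varepsilon\rho)$. We estimate the terms of $Q$ using (B.1) and (B.2).

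- The form $\mathcal B$ vanishes when $u=0$, so $\mathcal B(v)=O(\vartheta)$.
- Expanding the squares gives $h_l|v_{l-1}|^2-\int_{I_l}|\phi|^2=-\int_{I_l}|\psi|^2+O(\vartheta)$.
- The frequency hypothesis gives $-\mathsf s(z,w)\le c\vartheta$.

Since also $\|\psi\|^2=\rho^2+O(\vartheta)$, we conclude that

$$Q\le-\mu\rho^2+c\varepsilon\rho|w|+c\varepsilon^2\rho^2 .$$

Increase $d_0$ so that $c\varepsilon^2\le\mu/2$. Then

$$Q\le-\tfrac\mu4\rho^2+c_0\varepsilon^2|w|^2,\qquad c_0=c^2/\mu .$$

For $\theta>c_0\varepsilon^2$, this gives $Q-\theta|w|^2<0$ unless $\rho=0$ and $w=0$. In that case (B.2) gives $\chi=0$. ∎

## Appendix C. Proof of Theorem 4.3

The inequality $\gamma_d\ge\gamma_*$ follows from Theorem 4.1. For the upper bound, we must keep $\mu$ fixed as $\gamma\downarrow\gamma_*$. We do this with an output $m$ that vanishes at the peak frequencies.

*Step 1: the output $m$.* The matrix $\Phi(\omega)=\gamma_*^2I-G(i\omega)^*G(i\omega)$ is positive semidefinite and real analytic. By Lemma 3.2, it is uniformly positive for large $|\omega|$. So $\det\Phi$ has finitely many real zeros $\omega_i$, and for some $k\ge1$,

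$$\Phi(\omega)\succeq c\,\pi(\omega)^2I,\qquad\pi(\omega)=\prod_i\min\{1,|\omega-\omega_i|\}^k .$$

Let $\mathcal N$ be the span on $[-R,0]$ of the functions $\tau^j\cos\omega_i\tau$ and $\tau^j\sin\omega_i\tau$ with $j<k$. Let $\Pi_{\mathcal N}$ be the componentwise orthogonal projection onto it. For $\ell\ge1$ define

$$m_\ell=\mathbf{Col}\Big(v_L-(\Pi_{\mathcal N}\phi)(-R),\ \int_{-R}^0\tau^j(\phi-\Pi_{\mathcal N}\phi)\,d\tau\quad(0\le j<\ell)\Big).$$

The derivatives of $e^{i\omega\tau}$ with respect to $\omega$ at $\omega_i$, of orders less than $k$, lie in the complex span of $\mathcal N$. Hence, for fixed $\ell$, frequency responses satisfy

$$|m_\ell|\le c\,\pi(\omega)|w| .\tag{C.1}$$

*Step 2: $m_\ell$ controls the initial history.* We claim that, for some $\ell$, all unforced solutions satisfy

$$\|\phi\|^2\le\ell\int_0^\infty|m_\ell|^2dt .\tag{C.2}$$

Let $X_0$ be the space of $x$ for which the initial state $(x,0)$ produces $y\equiv0$. If the claim fails, there are initial states $(x_\ell,\phi_\ell)$ of unit norm with $x_\ell\perp X_0$ and $\int_0^\infty|m_\ell|^2<1/\ell$.

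Pass to a weak limit $(x,\phi)$, with solution $y$. The histories $y_t^\ell$ of the approximating solutions are uniformly bounded and converge weakly to $y_t$ for each $t$. So $(\Pi_{\mathcal N}y^\ell_t)(-R)$ converges in $L^2(0,R)$ as a function of $t$. The first component of $m_\ell$ then shows that $\phi_\ell$ converges strongly. Hence $(x,\phi)$ has unit norm.

The remaining components show that $y_t-\Pi_{\mathcal N}y_t$ is orthogonal to all polynomials. Thus every $y_t$ has entries in $\mathcal N$. Overlapping histories agree, so $y$ is a single exponential polynomial with imaginary exponents on $[-R,\infty)$. By stability it is zero. Then $\phi=0$ and $x\in X_0\cap X_0^\perp$, a contradiction.

*Step 3: the quadratic estimate.* Fix this $\ell$ and put $m=m_\ell$. Fix a solution of (2.3) at $\gamma=\gamma_*$. By (C.1), for small $\kappa>0$, the form

$$\gamma_*^2|w|^2-|z|^2-\kappa|m|^2$$

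satisfies the hypotheses of Lemma 3.4. Apply that lemma with $\mu=\min\{\mu_0,\kappa/(\ell R)\}$. It gives (C3) whenever $\gamma^2>\gamma_*^2+c_0\varepsilon_d^2$. Lemma 3.5 and (C.2) give (C2). Therefore

$$\gamma_d^2\le\gamma_*^2+c_0\varepsilon_d^2,$$

where $\varepsilon_d=\varepsilon_d(\Omega)$ now also accounts for the kernels of $m$.

*Step 4: the size of $\varepsilon_d$.* Write $\mathsf e_j(g)$ for the $L^2(I_l)$ distance from $g$ to polynomials of degree less than $j$. The $H^1$ distance from $g$ to polynomials of degree at most $d$ is at most $c\,\mathsf e_d(g')$.

Jackson's inequality gives $\mathsf e_j(g)\le(c/j)\,\mathsf e_{j-1}(g')$. Since $g_a'=a-i\omega g_a$,

$$\mathsf e_j(g_a')\le\mathsf e_j(a)+(c/j)\,\mathsf e_{j-1}(g_a').$$

Iterate this and use $(d-j)!/d!\le(e/d)^j$. For the entries $a$ of the original kernel, we obtain a constant times the bracket in (4.2).

The other functions in the definition of $\varepsilon_d$ have $j$th derivatives bounded by $c^{j+1}$, uniformly for $|\omega|\le\Omega$. By Taylor's formula they contribute at most $(c/d)^d$. This proves (4.2).

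*Step 5: the first lower bound.* Consider

$$\dot x=-x+w,\qquad z=bx+\int_{-r}^0k(\tau)x(t+\tau)\,d\tau,$$

and put $g=b+\int k$. Then $G(i\omega)=(g+J)/(1+i\omega)$, where $J=\int k(\tau)(e^{i\omega\tau}-1)\,d\tau$. We have $|\operatorname{Re}J|\le c\omega^2$ and $|J|\le c|\omega|$. Choosing $b$ large therefore gives $\gamma_*=G(0)=g$.

Let (C1)–(C3) hold at level $\gamma$. By (C2), $V\ge U_1\int(\tau+r)\phi^2$. Starting from rest with $w\equiv1$, condition (C3) gives $V\le\gamma^2$ at time one. Hence $U_1\le c_1\gamma^2$, with $c_1$ depending only on $r$.

We may assume $\mathsf e_d>0$. Let $\psi=(k-\Pi_{d-1}k)/\mathsf e_d$, and take $x=w=v_1=1$ and $\phi=1+t\psi$. Since $\psi$ is orthogonal to the derivatives of the dictionary functions, $\dot\eta=0$. Also $\mathcal D=-U_1t^2$ and $z=g+t\,\mathsf e_d$. Thus (C3) gives

$$\gamma^2>(g+t\,\mathsf e_d)^2-c_1\gamma^2t^2 .$$

Taking $t=g\,\mathsf e_d/(c_1\gamma^2)$ yields $\gamma^2-g^2\ge g^2\mathsf e_d^2/(c_1\gamma^2)$. Let $\gamma\downarrow\gamma_d$. Since $\gamma_d\to g$, statement 1 follows.

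*Step 6: the second lower bound.* Here $|G(i\omega)|=2|\sin(\omega r/2)|/\sqrt{1+\omega^2}$, which attains its maximum at some $\omega\in(0,\pi/r)$. Fix this $\omega$ and put $\phi_0=e^{i\omega\tau}$.

The map $f\mapsto f'+i\omega f$ is invertible on polynomials of degree at most $d$. So there is a unique such polynomial $g$ for which

$$\mathcal L(f)=f(-r)+\int_{-r}^0(f'+i\omega f)g$$

vanishes on that space. For a sufficiently large constant $c$,

$$\|g\|\le c^dd!,\qquad\Big|\int e^{-i\omega\tau}g\Big|\le c^d,\qquad\|\phi_0-\Pi_d\phi_0\|\ge\frac{c^{-d}}{d!}.\tag{C.3}$$

These three bounds are obtained as follows.

- If $q=f'+i\omega f$, then $f=\sum_j(-1)^j(i\omega)^{-j-1}q^{(j)}$. A polynomial of degree at most $d$ and unit $L^2$ norm is bounded by $c^d$ on a fixed disc. Cauchy's estimates give $|f(-r)|\le c^dd!\,\|q\|$, which is the first bound.
- The integral in the second bound equals $\mathcal L((\tau+r)e^{-i\omega\tau})$. By Taylor approximation, its modulus is at most $(c/d)^d(1+\|g\|)$.
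- For the Legendre polynomial $P_j$, Rodrigues' formula gives
$$\int_{-1}^1P_j(t)e^{i\alpha t}dt=\frac{(i\alpha)^j}{2^jj!}\int_{-1}^1(1-t^2)^j\cos\alpha t\,dt .$$
Taking $j=d+1$ and $\alpha=\omega r/2<\pi/2$ gives the third bound.

Now take $x=1$, $w=1+i\omega$ and $v_1=e^{-i(\omega r+t)}$. Put $u=v_1-e^{-i\omega r}$ and $\phi=\Pi_d\phi_0+ug$. Then $\dot\eta=i\omega\eta$, $|v_1|=1$ and $|u|\le t$. By (C.3),

$$\|\phi\|^2\le r-\frac{c^{-2d}}{(d!)^2}+2c^dt+c^{2d}(d!)^2t^2 .$$

For $t=c_2^{-d}(d!)^{-2}$ with $c_2$ large, the right side is at most $r$. Hence $\mathcal D\ge0$, and (C3) forces $\gamma|w|>|1-v_1|$. Therefore

$$\gamma_d\ge\frac{2\sin((\omega r+t)/2)}{\sqrt{1+\omega^2}}\ge\gamma_*+ct .$$

Since $t\ge(c_2d^2)^{-d}$, statement 2 follows. ∎

## References

[1] Q. Feng, S. K. Nguang and A. Seuret, *Stability Analysis and Stabilization of Continuous-Time Linear Systems with Distributed Delays*, arXiv:2204.08353.

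[2] A. Seuret and F. Gouaisbaut, Hierarchy of LMI conditions for the stability analysis of time-delay systems, *Systems & Control Letters* 81 (2015), 1–7.

[3] Q. Feng, W. X. Zheng, X. Wang and F. Xiao, Robust control of general linear delay systems under dissipativity: Part I – A KSD-based framework, arXiv:2504.00165.

[4] I. El Haskouki and H. Gernandt, Dissipativity properties of a class of nonlinear time-delay systems via Bessel-Legendre inequalities, arXiv:2607.03808.

[5] M. Bajodek, A. Seuret and F. Gouaisbaut, On the necessity of sufficient LMI conditions for time-delay systems arising from Legendre approximation, arXiv:2207.08423.

[6] M. M. Peet and P.-A. Bliman, On the conservatism of the sum-of-squares method for analysis of time-delayed systems, *Automatica* 47 (2011).

[7] M. Bajodek, F. Gouaisbaut and A. Seuret, Necessary and sufficient stability condition for time-delay systems arising from Legendre approximation, arXiv:2205.03102.

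[8] *On a state-space realization of Padé approximations for linear systems with a delay: the Legendre-tau discretization*, arXiv:2612.08400.

[9] A. Rantzer, On the Kalman–Yakubovich–Popov lemma, *Systems & Control Letters* 28 (1996), 7–10.

[10] P.-A. Bliman, Lyapunov equation for the stability of linear delay systems of retarded and neutral type, *IEEE Transactions on Automatic Control* 47 (2002), 327–335.

[11] B. Zhou, On strong stability and robust strong stability of linear difference equations with two delays, arXiv:1808.08540.

[12] W. Mlak, Unitary dilations in case of ordered groups, *Annales Polonici Mathematici* 17 (1965), 321–328.

[13] B. D. O. Anderson, P. Agathoklis, E. I. Jury and M. Mansour, Stability and the matrix Lyapunov equation for discrete 2-dimensional systems, *IEEE Transactions on Circuits and Systems* 33 (1986), 261–267.
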